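\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tO}{\tilde O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\poly}{\mathrm{poly}}

\title{Quantum Walks that List and Connect the Marked Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the electric network framework, one marked vertex is detected or found in $\tO(\sqrt{WR})$ steps of a quantum walk, where $W$ is the total weight and $R$ the effective resistance. We show that, on every graph and from every initial distribution, \emph{all} marked vertices can be listed in $\tO(\sqrt{W(R+T)})$ steps. Here $T$ is the weight of a minimum spanning tree of the marked set in the resistance metric. A tree connecting them can be found in $\tO(\sqrt{WL})$ further steps, where $L$ is the largest total resistance of a forest whose edges lie on simple paths between marked vertices. Both bounds are tight in the worst case up to polylogarithmic factors. In particular, a unique $st$-path of length $\lambda$ can be found with $\tO(n\sqrt\lambda)$ adjacency matrix queries. This is optimal and improves the bound $\tO(n\lambda^{1+o(1)})$ of Jeffery, Kimmel and Piedrafita.
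\end{abstract}

\section{Introduction}

A quantum walk is the standard tool for searching a graph that is too large to write down. It underlies fast algorithms for element distinctness~\cite{ambainis}, $k$-distinctness~\cite{jz} and backtracking~\cite{montanaro}, among others.

We ask how much such a walk can report about the marked vertices. Extending a theorem of Szegedy~\cite{szegedy}, Belovs~\cite{belovs} proved that $O(\sqrt{WR})$ steps decide whether a marked vertex exists, for any initial distribution. Later work replaced detection by finding, first for the stationary distribution~\cite{kmor,agjk} and then in general~\cite{agj,piddock}, with a polylogarithmic overhead. Refinements based on sampling the electric flow appear in~\cite{ap,arz}.

Each of these algorithms returns one vertex. A classical random walk returns much more: it collects every marked vertex that it meets, and it remembers its route. We obtain both kinds of output from a quantum walk.

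Our first result, Theorem~\ref{thm:list}, lists the whole marked set in $\tO(\sqrt{W(R+T)})$ steps. If $T=O(R)$, this is the cost of detection up to polylogarithmic factors. Repeating a known search can be much worse. For instance, if $k$ marked vertices lie along a path of unit edges, then $T<k$, whereas the electric network bound can charge $\sqrt W$ to each of the $k$ searches.

Our second result, Theorem~\ref{thm:connect}, outputs a tree through any given vertices in $\tO(\sqrt{WL})$ steps. The parameter $L$ depends only on the \emph{backbone}, the union of the simple paths between these vertices. For two vertices joined by a unique path, $L$ is their effective resistance, so the entire path costs about as much as detecting it.

Both algorithms rest on one observation. A sample from an electric flow is cheap if the voltages are bounded and the flow dissipates much energy. Two ingredients create such flows.
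\begin{description}\itemsep0pt
\item[Random Sources.] Suppose a random half of the marked vertices is known. These can send one unit of current to each of the others, all at once, with energy $\tO(T)$. The flows add up almost orthogonally, however much they overlap.
\item[Folding the Potential.] We measure the potential at sampled vertices, pass it through a triangle wave, and apply the result to the graph as new boundary voltages. The voltages stay bounded while the current through almost every edge doubles in magnitude. Thus samples become twice as cheap, and their distribution hardly changes.
\end{description}

We give two applications. The first enumerates the $k$ solutions of a backtracking tree at a cost growing as $\sqrt k$, where the bound of Jarret and Wan~\cite{jw} grows as $k$.

The second is path finding, which can be exponentially harder than reaching the endpoint~\cite{welded}. In the adjacency matrix model, a path of length $\lambda$ is detected with $O(n\sqrt\lambda)$ queries~\cite{br}, and some path can always be found with $O(n^{3/2})$ queries~\cite{dhhm}. Jeffery, Kimmel and Piedrafita~\cite{jkp} find a unique path with $\tO(n\lambda^{1+o(1)})$ queries, and find a path with $\tO(n\lambda_{\max}^{3/2})$ queries if no $st$-path is longer than $\lambda_{\max}$. Weso{\l}owski and Piddock~\cite{wp} use $\tO(\lambda\sqrt m)$ steps, or parallel depth $\tO(\sqrt{\lambda m})$, on a class of $m$-edge graphs in which the shortest path is dominant. We use $\tO(n\sqrt N)$ queries, or $\tO(\sqrt{mN})$ steps, on every graph whose backbone has $N$ vertices. For a unique path this improves the query and step counts of~\cite{jkp,wp} by a factor of about $\sqrt\lambda$. With many paths the bounds are incomparable, and the question from~\cite{jkp} of whether $\lambda_{\max}=o(n)$ allows $o(n^{3/2})$ queries remains open.

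Section~\ref{sec:prelim} fixes the notation and the model, and Section~\ref{sec:walk} constructs the walk. Sections~\ref{sec:list} and~\ref{sec:connect} prove the two main theorems. The applications follow in Sections~\ref{sec:back} and~\ref{sec:path}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Electric Networks}

Let $G=(V,E)$ be a finite connected simple graph with weights $w_e>0$ and degrees $d_u=\sum_v w_{uv}$. We are given an upper bound $W$ on $\sum_e w_e$. Orient the edges arbitrarily. For $g\colon V\to\mathbb R$ and $e=uv$, put $\nabla g(e)=g(u)-g(v)$. For $F\subseteq E$, write
\[
\|g\|_F^2=\sum_{e\in F}w_e\nabla g(e)^2,\qquad
\cE(g,h)=\sum_{e\in E}w_e\nabla g(e)\nabla h(e),\qquad \cE(g)=\cE(g,g)=\|g\|_E^2 .
\]

For $b\in\mathbb R^V$ with zero sum, let $\|b\|_*^2$ be the least energy $\sum_e p_e^2/w_e$ of a flow $p$ with net outflow $b$. We use the following standard facts~\cite{lp}. The norm $\|\cdot\|_*$ is Euclidean, and $|\langle b,g\rangle|\le\|b\|_*\|g\|_E$. The \emph{effective resistance} $R_{u,v}=\|\delta_u-\delta_v\|_*^2$ is a metric, and $R_{u,v}\ge1/d_u$ for $u\ne v$. The commute time of the random walk between $u$ and $v$ is $2R_{u,v}\sum_ew_e$. For a distribution $\sigma$ and a set $M$ of \emph{marked} vertices, $R_{\sigma,M}$ is the minimum of $\|\sigma-\nu\|_*^2$ over distributions $\nu$ on $M$.

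A \emph{network} $\cN$ on $G$ consists of a partition of $V$ into \emph{classes} and a non-empty finite family of \emph{leads} $(u_i,\kappa_i,\xi_i)$. Each class is shorted. Lead $i$ joins the vertex $u_i$, through a conductance $\kappa_i>0$, to a source of voltage $\xi_i\in[-1,1]$. A function is \emph{admissible} if it is constant on each class. The \emph{potential} $\phi$ of $\cN$ is the unique admissible minimizer of
\[
Q(g)=\cE(g)+\sum_i\kappa_i\bigl(\xi_i-g(u_i)\bigr)^2 .
\]
Truncation shows that $|\phi|\le1$. Put $\|g\|_\cN^2=\cE(g)+\sum_i\kappa_ig(u_i)^2$. By minimality, every admissible $g$ satisfies
\begin{align}
\cE(\phi,g)&=\sum_i\kappa_i\bigl(\xi_i-\phi(u_i)\bigr)g(u_i),\label{eq:kirchhoff}\\
Q(g)&=Q(\phi)+\|g-\phi\|_\cN^2.\label{eq:pythagoras}
\end{align}
We call $\Lambda=Q(\phi)-\cE(\phi)$ the \emph{lead energy}.

\subsection{Tools from Quantum Computing}

The graph is not known in advance. A \emph{step} consists of $O(1)$ calls to the following operations, their inverses and their controlled versions: the map $\ket u\ket0\mapsto\ket u\sum_v\sqrt{w_{uv}/d_u}\,\ket v$, the computation of $d_u$, and the test whether $u$ is marked. We count only steps, and make no claims about gate counts or space. We write $\tO(x)$ for $(x+2)\,\poly(\log(x+2))$, and do not optimize the logarithms.

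\begin{thm}[Finding One Marked Vertex~\cite{agj}]
\label{thm:one}
Let $\sigma$ be a known distribution and $R\ge R_{\sigma,M}$ a known bound. If $M\neq\emptyset$, a marked vertex can be found with probability $0.99$ using $\tO(\sqrt{WR})$ steps and $\poly(\log(WR+2))$ preparations of $\sum_u\sqrt{\sigma_u}\ket u$.
\end{thm}

\begin{thm}[Transducers, {\cite[Theorem 5.5]{bjy}}]
\label{thm:transducer}
Let $S$ be a unitary on an orthogonal sum $\mathcal P\oplus\mathcal P'$. Suppose $S(x+c)=x'+c$, where $x,x'\in\mathcal P$ are unit vectors and $c\in\mathcal P'$. For every $n$, a circuit that depends only on $n$ and the decomposition, and makes $n$ controlled calls to $S$, maps $x$ to within distance $2\|c\|/\sqrt n$ of $x'$.
\end{thm}

\section{Quantum Walk}
\label{sec:walk}

This section provides our only new quantum subroutine. It adapts the electric flow transducer of Apers, Roland and Zhang~\cite{arz} to many leads with different voltages. The walk is a variant of the one in~\cite{belovs}.

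We assume that the non-singleton classes and the leads of non-zero voltage are stored in a table, and that all leads at a vertex $u$ can be determined in $O(1)$ steps. Let $K>0$ satisfy $K\ge\sum_i\kappa_i\xi_i^2$. A \emph{sample from $\cN$ with parameter $K$} is one of the following outcomes, chosen with probability proportional to its weight:
\begin{itemize}\itemsep0pt
\item an edge $e$, with weight $w_e\nabla\phi(e)^2$;
\item a lead $i$, with weight $\kappa_i(\xi_i-\phi(u_i))^2$;
\item a dummy symbol $*$, with weight $K$.
\end{itemize}
Since $Q(\phi)\le Q(0)\le K$, the total weight lies in $[K,2K]$.

Treat lead $i$ as an edge of weight $\kappa_i$ directed from a new vertex $o$ to $u_i$, and treat $*$ as an edge directed out of $o$ whose head belongs to no class. For each edge $e$ of these three kinds, the walk has basis vectors $\ket{e,+}$ for its tail and $\ket{e,-}$ for its head. There is one more basis vector $\ket0$. Put $\ket e=(\ket{e,+}-\ket{e,-})/\sqrt2$, and let $\cH$ be the span of $\ket0$ and all $\ket e$.

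For a class $C$, let $\psi_C$ be the sum of $\sqrt{2w_e}\,\ket{e,\pm}$ over all ends of edges and leads that lie in $C$. With $\alpha=10\sqrt{W+K}$, let
\[
\psi_o=\alpha\ket0+\sqrt{2K}\,\ket{*,+}+\sum_i\sqrt{2\kappa_i}\,\xi_i\ket{i,+}.
\]
These vectors have disjoint supports. Let $R_A$ negate them and fix their orthogonal complement, let $R_B$ be the reflection about $\cH$, and put $U=R_BR_A$.

One application of $U$ takes $O(1)$ steps. Indeed, $R_B$ swaps the two ends of an edge and changes the sign. For $R_A$, first undo the map $\ket u\ket0\mapsto\ket u\sum_v\sqrt{w_{uv}/d_u}\ket v$. The remaining reflection depends only on the table, the degrees and the leads.

\begin{thm}
\label{thm:sample}
For $q\ge1$ and $0<\delta<1$, one can draw $q$ independent samples from $\cN$ with parameter $K$, up to an error $\delta$ in total variation for the whole batch, in $O\bigl(\delta^{-3}q\sqrt{1+W/K}\bigr)$ steps.
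\end{thm}

\begin{proof}
Define
\[
y=\sqrt K\ket*+\sum_i\sqrt{\kappa_i}\bigl(\xi_i-\phi(u_i)\bigr)\ket i+\sum_{e\in E}\sqrt{w_e}\,\nabla\phi(e)\ket e,
\qquad v=\psi_o+\sum_C\phi(C)\psi_C .
\]
Measuring $y/\|y\|$ gives a sample. We have $v=\alpha\ket0+y+v'$ with $v'\perp\cH$. Since $\sum_i\kappa_i\phi(u_i)^2\le 2\sum_i\kappa_i\xi_i^2+2\Lambda\le4K$, we also have $\|v\|^2\le\alpha^2+12K+4W\le2\alpha^2$.

Equation~\eqref{eq:kirchhoff}, applied to the indicator of $C$, says that $y\perp\psi_C$. Hence $\langle\psi_o,y\rangle=\langle v,y\rangle=\|y\|^2$. It follows that $\alpha y-\|y\|^2\ket0$ is fixed by both reflections. On the other hand, $R_Av=-v$, so $Uv=-(\alpha\ket0+y)+v'$.

Let $D$ be the reflection of the plane spanned by $\ket0$ and $y$ that negates $\alpha\ket0+y$. By linearity, each unit vector $x$ of this plane has a vector $c(x)\perp\cH$ with
\[
U\bigl(x+c(x)\bigr)=Dx+c(x),\qquad\|c(x)\|^2\le2 .
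\]
Let $Z$ negate $\ket0$ and fix its orthogonal complement. Then $ZD$ rotates the plane by $2\arctan(\|y\|/\alpha)$. After $r=\lceil\alpha/(4\sqrt K)\rceil$ rotations, the total angle is between $0.49$ and $1$. So measuring $(ZD)^r\ket0$ gives an exact sample with probability at least $1/5$, and the outcome $0$ otherwise. By Markov's inequality, $q'=\lceil10q/\delta\rceil$ copies of this state yield $q$ samples except with probability $\delta/2$.

To prepare the copies, we use the clock construction of~\cite{bjy}. Take $q'$ walk registers, initially $\ket0$, and consider the ideal computation that rotates each register $r$ times in turn. It has $n=rq'$ stages, numbered from $0$. Let $x_t$ be its state before stage $t$, and $x_n$ its final state. Obtain $c_t$ from $x_t$ by replacing the factor $x$ in the active register by $c(x)$.

Add a clock $t\in\mathbb Z_n$. Let $S$ apply $ZU$ to the register that is active at stage $t$, and then advance the clock if all registers lie in $\cH$. This unitary maps $\ket t(x_t+c_t)$ to $\ket{t+1}x_{t+1}+\ket tc_t$. Therefore
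\[
S\bigl(\ket0x_0+c\bigr)=\ket0x_n+c,\qquad\text{where}\quad c=\sum_{t=1}^{n-1}\ket tx_t+\sum_{t=0}^{n-1}\ket tc_t .
\]
The vector $c$ is orthogonal to $\ket0\otimes\cH^{\otimes q'}$, and $\|c\|^2\le3n$. Each call to $S$ uses $U$ once, so Theorem~\ref{thm:transducer} prepares $x_n$ to within $\delta/2$ in $O(n/\delta^2)$ steps.
\end{proof}

\section{Listing the Marked Vertices}
\label{sec:list}

Let $T$ be a known upper bound on the weight of a minimum spanning tree of $M$ in the metric $R_{u,v}$. Suppose we hold one marked vertex $s$. Rooting the tree at $s$ gives
\[
T\ge\sum_{u\in M\setminus\{s\}}\frac1{d_u}\ge\frac{(|M|-1)^2}{2W}.
\]
Thus $k=\lfloor1+\sqrt{2WT}\rfloor$ is an upper bound on $|M|$, and we may assume $k\ge2$. Put $\beta=\lceil\log_2(200k)\rceil$ and $\Delta=300\beta^3T$.

Choose independent functions $h_1,\dots,h_\beta\colon V\to\{0,1\}$, each with $2\beta$-wise independent uniform values. For $0\le j\le\beta$, define
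\[
M_j=\{u\in M\setminus\{s\}\mid h_1(u)=\dots=h_j(u)=1\},\qquad S_j=M_j\cup\{s\}.
\]

\begin{lem}
\label{lem:sources}
With probability at least $0.97$, the set $M_\beta$ is empty and, for all $1\le j\le\beta$ and all $g$ vanishing on $S_j$,
\[
\sum_{u\in M_{j-1}}|g(u)|\le\sqrt{\Delta\,\cE(g)} .
\]
\end{lem}

\begin{proof}
Order $M$ by a depth-first traversal of the spanning tree. By the triangle inequality, the resistances between consecutive vertices sum to at most $2T$.

Condition on $M_{j-1}$. Cut it into blocks of $\beta$ consecutive vertices and a remainder $I_0$ of fewer than $\beta$ vertices. For a block $I$, choose $r_I$ uniformly from $I\cap M_j$, or from $I$ if this intersection is empty. Each $r_I$ is uniform on $I$, and these choices are pairwise independent. Put
\[
b_I=\sum_{u\in I}(\delta_u-\delta_{r_I}),\qquad b_0=\sum_{u\in I_0}(\delta_u-\delta_s),\qquad b=b_0+\sum_Ib_I .
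\]
Each $b_I$ has mean zero, and $\|b_I\|_*^2$ is at most $\beta^2$ times the resistance diameter of $I$. These diameters sum to at most $2T$, and $\|b_0\|_*^2\le\beta^2T$. The cross terms vanish in expectation, so $\mathbb E\|b\|_*^2\le3\beta^2T$. By Markov's inequality, $\|b\|_*^2\le\Delta$ for all $j$, except with probability $1/100$.

The expected number of blocks, over all $j$, that miss $M_j$ is at most $2k2^{-\beta}\le1/100$. Also, $M_\beta\ne\emptyset$ with probability at most $1/200$. Outside these three events, every $r_I$ lies in $S_j$. Then $\sum_{u\in M_{j-1}}|g(u)|=\langle b,|g|\rangle\le\sqrt{\Delta\,\cE(|g|)}\le\sqrt{\Delta\,\cE(g)}$.
\end{proof}

Algorithm~\ref{alg:list} recovers $S_{j-1}$ from $S_j$. It attaches weak leads to the vertices it is looking for, an idea that goes back to~\cite{kmor,piddock}.

\begin{algorithm}[ht]
\caption{Listing. Here $C$ is a sufficiently large constant.}
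\label{alg:list}
Start with the list $\{s\}$. For $j=\beta,\beta-1,\dots,1$:
\begin{enumerate}\itemsep0pt
\item Make the current list one class $S$, and every other vertex a singleton class.
\item For $m=2^{\lceil\log_2k\rceil},\dots,4,2,1$, put $\rho=4\Delta/m^2$ and repeat the following trial $C(m+\beta)$ times.
\begin{enumerate}\itemsep0pt
\item Let $Y$ be the set of vertices of $M_{j-1}$ not yet listed. Use the lead $(s,1/\rho,1)$ and the leads $(u,1/(\rho m),0)$ for $u\in Y$.
\item Draw one sample with $K=1/\rho$ and $\delta=1/200$. If it is a lead at a vertex of $Y$, list that vertex.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{thm}
\label{thm:list}
Given $s\in M$, Algorithm~\ref{alg:list} lists $M$ with probability at least $0.9$ in $O(\sqrt{WT}\log^{7/2}k)$ steps. Consequently, for any initial distribution $\sigma$ and a known $R\ge R_{\sigma,M}$, the set $M$ can be listed with probability at least $2/3$ in $\tO\bigl(\sqrt{W(R+T)}\bigr)$ steps.
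\end{thm}

\begin{proof}
Membership in $Y$ is decided by the marking test, the functions $h_j$ and the list, so Theorem~\ref{thm:sample} applies. Assume the conclusion of Lemma~\ref{lem:sources}. Consider a trial in which $S=S_j$ and $m/2<|Y|\le m$.

Let $\bar\phi$ be the average of the potential over $Y$, and let $I=(1-\phi(s))/\rho\ge0$ be the current entering at $s$. Equation~\eqref{eq:kirchhoff} with $g=1$ gives $I=\bar\phi|Y|/(\rho m)$, so $\bar\phi\le2\rho I$. With $g=\phi$ it gives $\cE(\phi)\le I$. Lemma~\ref{lem:sources}, applied to $\phi-\phi(s)$, now yields $\phi(s)-\bar\phi\le\sqrt{\Delta I}/|Y|\le\sqrt{\rho I}$. Therefore
\[
1=\bigl(1-\phi(s)\bigr)+\bigl(\phi(s)-\bar\phi\bigr)+\bar\phi\le3\rho I+\sqrt{\rho I},
\]
and $\rho I\ge1/6$. The leads at $Y$ have total sampling weight at least $|Y|\bar\phi^2/(\rho m)\ge\rho I^2\ge K/36$. So the trial lists a new vertex with probability at least $1/72-1/200>1/120$.

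By the Chernoff bound, the trials for a given $m$ reduce $|Y|\le m$ to $|Y|\le m/2$, except with probability $1/(100\beta^2)$. There are at most $\beta^2$ pairs $(j,m)$. Hence, with probability at least $0.99$, each iteration $j$ ends with the list $S_{j-1}$, and the final list is $S_0=M$.

A trial costs $O(1+\sqrt{W\Delta}/m)$ steps. Since $k=O(\sqrt{WT})$, the total is
\[
O\Bigl(\beta\sum_m(m+\beta)\bigl(1+\sqrt{W\Delta}/m\bigr)\Bigr)=O\bigl(\beta^2\sqrt{W\Delta}\bigr)=O\bigl(\beta^{7/2}\sqrt{WT}\bigr).
\]
For the last statement, obtain $s$ from Theorem~\ref{thm:one}.
\end{proof}

The dependence on $WT$ cannot be improved beyond the logarithms. On a star with $W$ unit edges and $t$ or $t+1$ marked leaves, where $1\le t<W/2$, we can take $T=2t$. Distinguishing these two cases requires $\Omega(\sqrt{Wt})$ marking tests~\cite{bbcmw}.

\section{Connecting the Marked Vertices}
\label{sec:connect}

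Let $X$ be a given set of at least two vertices. Its \emph{backbone} $B$ is the set of edges that lie on simple paths with both ends in $X$. The backbone is not known to the algorithm.

\begin{thm}
\label{thm:connect}
Let $L$ be a known upper bound on $\sum_{e\in F}1/w_e$ over all forests $F\subseteq B$. A tree in $G$ containing $X$ can be found with probability at least $0.9$ in $\tO(\sqrt{WL})$ steps.
\end{thm}

For $X=M$, a traversal of a spanning tree of $B$ shows that we can take $T=2L$. So Theorems~\ref{thm:list} and~\ref{thm:connect} together find all marked vertices and a tree through them in $\tO(\sqrt{W(R+L)})$ steps.

The algorithm repeatedly samples edges and contracts them, as suggested in~\cite{jkp}. The difficulty is that up to $\sqrt{WL}$ edges are needed, while a single sample can already cost $\sqrt{WL}$ steps. Folding removes this difficulty.

\subsection{Technicalities}

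Put $\ell=C+\lceil\log_2(WL)\rceil$ for a sufficiently large constant $C$, and $\eta=\ell^{-6}$. We draw $O(\ell^5)$ batches of samples, each with $\delta=\eta$. At a cost of $O(1/\ell)$ in the success probability, we may therefore assume that all samples are exact.

Call a network \emph{tame} if its leads are at vertices of $B$ and each of its classes is connected by edges of $B$. A set of edges \emph{spans} an edge if it connects its endpoints.

\begin{lem}
\label{lem:backbone}
\begin{itemize}\itemsep0pt
\item[(a)] The potential of a tame network has zero gradient outside $B$.
\item[(b)] For every forest $F\subseteq B$ and every $g$, we have $\sum_{e\in F}|\nabla g(e)|\le\sqrt{L\,\cE(g)}$.
\item[(c)] The backbone has at most $2\sqrt{WL}$ vertices. They have an ordering $x_1,x_2,\dots$ such that every $g$ satisfies $\sum_i|g(x_i)-g(x_{i+1})|\le2\sqrt{L\,\cE(g)}$.
\end{itemize}
\end{lem}

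\begin{proof}
Add a new vertex adjacent to all of $X$. Then $B$ and the new edges form a block, that is, a maximal $2$-connected subgraph. Hence no path outside $B$ joins two distinct vertices of $B$, and each component of $(V,E\setminus B)$ contains exactly one vertex of $B$. Replacing the potential on each component by its value at that vertex preserves admissibility and the lead energy, and removes all the energy outside $B$. This proves~(a).

Part~(b) is the Cauchy--Schwarz inequality. The same inequality shows that a spanning tree of $B$ has at most $\sqrt{WL}$ edges. A depth-first traversal of this tree uses each edge at most twice, which gives~(c).
\end{proof}

By~(a), all edges sampled from tame networks lie in $B$. So every network constructed below is tame. Part~(b) of the next lemma is the familiar sampling argument of~\cite{kkt}.

\begin{lem}
\label{lem:random}
Draw $q$ independent edges from a distribution $\mu$ on $B$. Let $y_i$ be an independent uniformly random endpoint of the $i$th edge, and let $\nu$ be its distribution.
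\begin{itemize}\itemsep0pt
\item[(a)] If $m$ is a positive integer and $q\ge m\ln(m/\eta)$, then with probability at least $1-\eta$, every $g$ satisfies
\[
\sum_u\nu(u)|g(u)|\le\frac{3\sqrt L}{m}\Bigl(\cE(g)+\frac mL\sum_ig(y_i)^2\Bigr)^{1/2}.
\]
\item[(b)] If every forest in a set $Z\subseteq B$ has at most $r$ edges, then the expected $\mu$-measure of the edges of $Z$ not spanned by the sample is at most $r/q$.
\end{itemize}
\end{lem}

\begin{proof}
For~(a), lay out the vertices on $[0,1)$ in the order of Lemma~\ref{lem:backbone}(c), giving $u$ an interval of length $\nu(u)$. We can regard the $y_i$ as uniform points of $[0,1)$. Except with probability $m(1-1/m)^q\le\eta$, each of the $m$ equal subintervals contains one of them. On a subinterval, $|g|$ is at most its value at that point plus the oscillation of $g$. The oscillations sum to at most $2\sqrt{L\,\cE(g)}$. Hence
\[
\sum_u\nu(u)|g(u)|\le\frac1{\sqrt m}\Bigl(\sum_ig(y_i)^2\Bigr)^{1/2}+\frac2m\sqrt{L\,\cE(g)},
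\]
which implies the claim.

For~(b), let $p_i$ be the probability that the $i$th edge lies in $Z$ and is not spanned by the earlier ones. Such edges form a forest, so $p_1+\dots+p_q\le r$. The sequence $p_i$ is non-increasing, and the expectation in question is $p_{q+1}$.
\end{proof}

\subsection{Folding}

The goal of this subsection is the following statement.

\begin{lem}
\label{lem:fold}
Let $\cN_0$ be a tame network with potential $\phi_0$ and $k$ leads of total conductance $K$, where $k^2/L\le K\le2^{10}W$. In $\poly(\ell)\sqrt{WL}$ steps one can find a set $F\subseteq B$ such that, with probability $1-O(\ell\eta)$, the set $\bar F$ of edges not spanned by $F$ satisfies $\|\phi_0\|_{\bar F}=O(\ell\eta\sqrt K)$.
\end{lem}

Put $\tau=\eta^3$. Take the $4$-periodic triangle wave that equals $x$ on $[-1,1]$ and $2-x$ on $[1,3]$, and let $f(x)$ be its average over $[x-\tau,x+\tau]$. Define $f_\theta(x)=f(2x+\theta)$. Then $|f_\theta|\le1$, $|f_\theta'|\le2$, and $f_\theta'$ is $(4/\tau)$-Lipschitz. Moreover, $|f'_\theta(x)|=2$ unless $2x+\theta$ is within $\tau$ of an odd integer.

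Algorithm~\ref{alg:fold} builds networks $\cN_1,\cN_2,\dots$ with the same classes as $\cN_0$. Let $\phi_j$ be the potential of $\cN_j$, let $\Lambda_j$ be its lead energy, and let $\bar K_j$ be the total conductance of its leads. Samples are always drawn with the total lead conductance as their parameter. Set
\[
K_j=4^jK,\qquad m_j=\bigl\lceil\eta^{-10}\sqrt{K_jL}\bigr\rceil,\qquad q_j=\lceil m_j\ln(m_j/\eta)\rceil,\qquad a_0=\eta^{-2},\qquad a_j=4\ \ (j\ge1).
\]
Let $J$ be the least integer with $\eta^2K_J>4W$. Then $J=O(\ell)$.

\begin{algorithm}[ht]
\caption{Folding.}
\label{alg:fold}
Start with $F=\emptyset$. For $j=0,\dots,J-1$:
\begin{enumerate}\itemsep0pt
\item Draw $\lceil2\eta^{-3}q_j\bar K_j/K_j\rceil$ samples from $\cN_j$. If fewer than $q_j$ are edges, quit. Otherwise add the first $q_j$ edges to $F$.
\item Choose the positions $u_i'$ and conductances $\kappa_i'$ of the leads of $\cN_{j+1}$. Keep every lead of $\cN_j$, multiplying its conductance by $a_j$. Add a lead of conductance $m_j/L$ at a random endpoint of each of the $q_j$ edges.
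\item Put $\gamma=\eta^2K_j/(4\bar K_{j+1})$. Let $\tilde\phi$ be the potential of $\cN_j$ with the additional leads $(u_i',\gamma\kappa_i',1)$, called \emph{probes}. By sampling from this network, compute numbers $z_i$ such that
\[
\textstyle\sum_i\kappa_i'\bigl(z_i-\tilde\phi(u_i')\bigr)^2\le\eta^2K_j .
\]
\item Choose $\theta\in[0,2]$ uniformly at random. Give the leads of $\cN_{j+1}$ the voltages $\xi_i'=f_\theta(z_i)$.
\end{enumerate}
\end{algorithm}

\paragraph{Implementation and cost.}
We have $\bar K_{j+1}=a_j\bar K_j+q_jm_j/L$ and $K_jL\ge k^2\ge1$. Hence, for all $j\le J$, we have $K_j\le\bar K_j\le\poly(\ell)K_j$, and $\cN_j$ has at most $\poly(\ell)\sqrt{K_jL}$ leads.

Consider Step~3, and let $K'$ be its sampling parameter. Let $p_i$ be the probability of probe $i$, and $p_*\ge1/2$ that of the dummy symbol. Since $\tilde\phi\le1$,
\[
\sqrt{\gamma\kappa_i'}\,\bigl(1-\tilde\phi(u_i')\bigr)=\sqrt{K'p_i/p_*}.
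\]
Define $z_i$ by the same formula, with the empirical frequencies $\hat p$ of $n$ samples in place of $p$. For each outcome of positive probability, $\mathbb E(\sqrt{\hat p}-\sqrt p)^2\le\mathbb E(\hat p-p)^2/p\le1/n$. Suppose there are $k'$ probes and $n\ge(k'+1)/(\eta\zeta^2)$, where $\zeta\le1/4$. Then, with probability $1-\eta$, the vector of square roots has error at most $\zeta$, and
\[
\sum_i\gamma\kappa_i'\bigl(z_i-\tilde\phi(u_i')\bigr)^2=O(\zeta^2K').
\]
So some $\zeta=1/\poly(\ell)$ gives the required accuracy.

Altogether, iteration $j$ uses $\poly(\ell)\sqrt{K_jL}$ samples. By Theorem~\ref{thm:sample}, it takes
\[
\poly(\ell)\sqrt{K_jL}\sqrt{1+W/K_j}=\poly(\ell)\sqrt{WL}
\]
steps. The number of samples doubles from one iteration to the next, up to logarithms, but the cost does not grow.

\paragraph{Correctness.}
We first analyse one iteration.

\begin{lem}
\label{lem:step}
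Suppose $\eta^2K_j\le\cE(\phi_j)\le4K_j$ and $\Lambda_j\le16\eta^2a_jK_j$. With probability $1-O(\eta)$, iteration $j$ does not quit and the following hold:
\begin{itemize}\itemsep0pt
\item[(a)] $\Lambda_{j+1}\le16\eta^2a_{j+1}K_{j+1}$;
\item[(b)] $\|\phi_{j+1}\|_E\le2\|\phi_j\|_E+15\eta\sqrt{K_j}$;
\item[(c)] $\|\phi_j\|_{\bar F}\le\frac12\|\phi_{j+1}\|_{\bar F}+13\eta\sqrt{K_j}$ for every set $\bar F$ of edges not spanned by the $q_j$ sampled edges.
\end{itemize}
\end{lem}

\begin{proof}
Scale all weights and conductances so that $K_j=1$, scaling $L$ inversely. Write $\phi=\phi_j$ and $\phi'=\phi_{j+1}$.

A sample is an edge with probability at least $\eta^2/(2\bar K_j)$. So, by Markov's inequality for the waiting time, Step~1 quits with probability at most $\eta$. Otherwise the $q_j$ edges are independent with distribution $\mu(e)=w_e\nabla\phi(e)^2/\cE(\phi)$. Assume that Step~3 succeeds and that the conclusion of Lemma~\ref{lem:random}(a) holds with $m=m_j$.

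Put $h=\phi-\tilde\phi$. The energy of $\phi$ on the probes is at most $4\gamma\bar K_{j+1}=\eta^2$. Thus $Q(\tilde\phi)\le Q(\phi)+\eta^2$ in $\cN_j$, and~\eqref{eq:pythagoras} gives $\|h\|_E\le\eta$. In particular, $\|\tilde\phi\|_E\le3$.

\smallskip\noindent\emph{The new potential is close to the folded one.}
Let $\chi=f_\theta\circ\tilde\phi$, $g=\chi-\phi'$ and $t=\|g\|_{\cN_{j+1}}$. We claim that
\begin{equation}
\label{eq:close}
t\le13\eta .
\end{equation}
By Step~3, $\sum_i\kappa_i'(\chi(u_i')-\xi_i')^2\le4\eta^2$. So~\eqref{eq:kirchhoff} for $\cN_{j+1}$ gives
\[
t^2=\cE(\chi,g)+\sum_i\kappa_i'\bigl(\chi(u_i')-\xi_i'\bigr)g(u_i')\le\cE(\chi,g)+2\eta t .
\]

Put $c(u)=f'_\theta(\tilde\phi(u))$. For $e=uv$, let $c_e$ be the average of $f_\theta'$ between $\tilde\phi(u)$ and $\tilde\phi(v)$. Then $\nabla\chi(e)=c_e\nabla\tilde\phi(e)$ and $|c_e|\le2$. Both $|c_e-c(u)|$ and $|c_e-c(v)|$ are at most $2|\nabla\tilde\phi(e)|/\tau$. Replace $\nabla\tilde\phi$ by $\nabla\phi-\nabla h$, and use the identity
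\[
c_e\nabla g(e)=\nabla(cg)(e)+\bigl(c_e-c(u)\bigr)g(u)-\bigl(c_e-c(v)\bigr)g(v).
\]
This gives
\[
\cE(\chi,g)\le2\eta t+\cE(\phi,cg)+\frac4\tau\sum_{e=uv}w_e|\nabla\tilde\phi(e)|\,|\nabla\phi(e)|\,\frac{|g(u)|+|g(v)|}2 .
\]

The function $cg$ is admissible, and each lead of $\cN_j$ reappears in $\cN_{j+1}$ with $a_j$ times its conductance. So~\eqref{eq:kirchhoff} for $\cN_j$ gives $\cE(\phi,cg)\le2t\sqrt{\Lambda_j/a_j}\le8\eta t$.

For the last term, note that $|g|\le2$. Lemma~\ref{lem:random}(a) gives $\sum_u\nu(u)g(u)^2\le6\eta^{10}t$. By the Cauchy--Schwarz inequality, the last term is at most
\[
\frac4\tau\,\|\tilde\phi\|_E\|\phi\|_E\Bigl(\sum_u\nu(u)g(u)^2\Bigr)^{1/2}\le24\eta^{-3}\sqrt{6\eta^{10}t}\le60\eta^2\sqrt t .
\]
Altogether, $t^2\le12\eta t+60\eta^2\sqrt t$. If $t>13\eta$, this forces $t<3600\eta^2$, a contradiction for small $\eta$. This proves~\eqref{eq:close}.

Now $\sqrt{\Lambda_{j+1}}\le t+2\eta\le15\eta$, which implies~(a) because $a_{j+1}K_{j+1}=16$. Also $\|\phi'\|_E\le2\|\tilde\phi\|_E+t$, which implies~(b).

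\smallskip\noindent\emph{Folding loses little on the unspanned edges.}
Call an edge \emph{steep} if $|\nabla\phi(e)|>\tau/2$. Steep edges lie in $B$. By Lemma~\ref{lem:backbone}(b), a forest of steep edges has at most $4\sqrt L/\tau\le4\eta^7q_j$ edges. By Lemma~\ref{lem:random}(b) and Markov's inequality, $\phi$ has energy at most $\eta^2$ on the unspanned steep edges, except with probability $O(\eta)$.

Call an edge \emph{bent} if $|\nabla\tilde\phi(e)|\le\tau$ and $|\nabla\chi(e)|\ne2|\nabla\tilde\phi(e)|$. For this to happen, an interval of length at most $2\tau$, shifted by $\theta$, must come within $\tau$ of an odd integer. So each edge is bent with probability at most $2\tau$. The expected energy of $\tilde\phi$ on bent edges is at most $18\eta^3$. This energy is therefore at most $\eta^2$, except with probability $O(\eta)$.

Split $\bar F$ into four parts, placing each edge in the first part that applies, and bound the seminorm of $\tilde\phi$ on each.
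\begin{itemize}\itemsep0pt
\item On edges with $|\nabla\chi|=2|\nabla\tilde\phi|$, it is at most $\frac12\|\chi\|_{\bar F}$.
\item On bent edges, it is at most $\eta$.
\item On steep edges, it is at most $\eta+\|h\|_E\le2\eta$.
\item On the remaining edges, $|\nabla\tilde\phi|>\tau\ge2|\nabla\phi|$, so $|\nabla\tilde\phi|\le2|\nabla h|$. The seminorm is at most $2\eta$.
\end{itemize}
Hence $\|\phi\|_{\bar F}\le\|\tilde\phi\|_{\bar F}+\eta\le\frac12\|\chi\|_{\bar F}+6\eta$. Together with~\eqref{eq:close}, this proves~(c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fold}]
We have already bounded the cost. Initially, $\cE(\phi_0)+\Lambda_0\le K=\eta^2a_0K_0$. Apply Lemma~\ref{lem:step} to $j=0,1,\dots$ as long as $\cE(\phi_j)\ge\eta^2K_j$. Its other hypotheses persist, by~(a) and because~(b) gives $\|\phi_j\|_E/\sqrt{K_j}\le1+8j\eta\le2$.

Every potential has energy at most $4W<\eta^2K_J$. So, with probability $1-O(J\eta)$, we reach an index $j^*\le J$ with $\|\phi_{j^*}\|_E<\eta\sqrt{K_{j^*}}$. Let $\bar F$ be the set of edges not spanned by the final $F$. Dividing~(c) by $\sqrt{K_j}$ and summing over $j<j^*$ gives $\|\phi_0\|_{\bar F}/\sqrt K\le\eta+13J\eta$.
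\end{proof}

\subsection{Merging the Components}

We now prove Theorem~\ref{thm:connect}. The classes are the connected components of the edges found so far. The algorithm runs in phases, like Bor\r{u}vka's algorithm, and stops when $X$ lies in one class.

At the start of a phase, let $k\ge2$ classes meet $X$. Choose one vertex of $X$ from each, and give these vertices independent uniform signs. For the analysis, number them $x_1,\dots,x_k$ in the order of Lemma~\ref{lem:backbone}(c), and let $\xi_i=\pm1$ be their signs.

The \emph{scales} are the numbers $K=2^ak^2/L$, for $a=0,1,\dots$, up to the first one that is at least $2^9W$. Since $k^2\le4WL$, all scales are at most $2^{10}W$, and there are at most $\ell$ of them. A phase consists of $128\ell^2$ rounds. In each round, we apply Lemma~\ref{lem:fold} at every scale $K$, with the current classes and the leads $(x_i,K/k,\xi_i)$. We then merge classes along all the edges found.

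We show that, with probability about $1/2$, a phase reduces the number of classes meeting $X$ by at least $k/512$. Let $\phi_K$ be the current potential at scale $K$, and put
\[
\Phi(K)=\frac{Q(\phi_K)}K=\min_{g\text{ admissible}}\Bigl(\frac{\cE(g)}K+\frac1k\sum_i\bigl(\xi_i-g(x_i)\bigr)^2\Bigr)\in[0,1].
\]
Merging classes can only increase $\Phi(K)$.

With probability at least $1/2$, we have $\sum_{i<k}|\xi_i-\xi_{i+1}|\ge k-1\ge k/2$. Assume this. At the smallest scale $K=k^2/L$, Lemma~\ref{lem:backbone}(c) and the Cauchy--Schwarz inequality give
\[
\frac k2\le2\sum_i|\xi_i-\phi_K(x_i)|+2\sqrt{L\,\cE(\phi_K)}\le2\sqrt{L\Lambda}+2\sqrt{L\,\cE(\phi_K)}\le2\sqrt{2L\,Q(\phi_K)} .
\]
Thus $\Phi\ge1/32$ at the smallest scale, throughout the phase.

Suppose that, at the start of a round, the $x_i$ still occupy more than $k-k/512$ classes. Let $g$ equal the sign of one $x_i$ on each such class, and let it vanish elsewhere. This function shows that $\Phi\le4/512+4/512=1/64$ at the largest scale.

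Using $\phi_K$ as a test function gives $\Phi(K/2)-\Phi(K)\le\cE(\phi_K)/K$. Hence some scale has $\cE(\phi_K)\ge K/(64\ell)$. If Lemma~\ref{lem:fold} succeeds at this scale, the edges spanned by its output carry energy at least $K/(128\ell)$. After the merge, the new potential has zero gradient on all these edges. By~\eqref{eq:pythagoras}, $\Phi(K)$ increases by at least $1/(128\ell)$.

The sum of $\Phi$ over the scales is positive and at most $\ell$, so this cannot happen in all $128\ell^2$ rounds. The phase therefore achieves the claimed reduction.

Since $|X|\le2\sqrt{WL}$, the Chernoff bound shows that $O(\ell)$ phases connect $X$, except with probability $1/100$, provided that all calls to Lemma~\ref{lem:fold} succeed. There are $O(\ell^4)$ calls, and they all succeed except with probability $O(\ell^5\eta)=O(1/\ell)$. Their total cost is $\poly(\ell)\sqrt{WL}$. We output a spanning tree of the class containing $X$. \qed

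\section{Application: Backtracking}
\label{sec:back}

Montanaro~\cite{montanaro} used the electric network walk to search the tree explored by a backtracking algorithm. Let this tree have unit weights, at most $W$ edges and depth at most $n$. For finding all $k$ solutions, the worst-case bound of Jarret and Wan~\cite{jw} is $\tO(k\sqrt{Wn})$.

\begin{cor}
All $k\ge1$ marked vertices of such a tree can be listed with bounded error in $\tO(\sqrt{Wnk})$ steps, without knowing $k$.
\end{cor}

\begin{proof}
Start at the root. We can take $R=n$ and $T=2nk$ in Theorem~\ref{thm:list}. Try the guesses $1,2,4,\dots$ for $k$. After each attempt, use Theorem~\ref{thm:one} with $R=n$ to look for a marked vertex that has not been listed, and stop if none is found. Repeating each call $O(\log(W+2))$ times makes the total error small.
\end{proof}

\section{Application: Path Finding}
\label{sec:path}

Let $s$ and $t$ be distinct connected vertices of an unweighted graph with $n$ vertices and at most $m$ edges. Let $N$ be the number of vertices that lie on simple $st$-paths.

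\begin{cor}
\label{cor:path}
An $st$-path can be found with bounded error in $\tO(\sqrt{mN})$ steps, or with $\tO(n\sqrt N)$ queries to the adjacency matrix. The number $N$ need not be known.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:connect} to the component of $s$, with $X=\{s,t\}$ and $L=N$. An output path can be verified, so we may double a guess for $N$ until one is found.

For the adjacency matrix, we use dead-ends as in~\cite{belovs}. For every ordered pair $(u,v)$ of distinct non-adjacent vertices, attach a new leaf to $u$. Each original vertex now has degree $n-1$, and a step takes $O(1)$ queries. The backbone is unchanged, and we can take $W=n^2$.
\end{proof}

The next result shows that Corollary~\ref{cor:path}, and hence Theorem~\ref{thm:connect}, is tight up to polylogarithmic factors. Its proof adapts the connectivity lower bound of~\cite{dhhm}.

\begin{thm}
For $9\le\lambda\le n/2$, finding an $st$-path requires $\Omega(n\sqrt\lambda)$ adjacency matrix queries, even if the path is promised to be unique and of length at most $\lambda$.
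\end{thm}

\begin{proof}
Fix $a=\lfloor\lambda/3\rfloor+1$ disjoint stars with $b=\lfloor n/a\rfloor-1$ leaves each, and leave the other vertices isolated. Let $s$ and $t$ be the centres of two of the stars. An input orders the stars as $A_1,\dots,A_a$, with $s\in A_1$ and $t\in A_a$, and joins a leaf of $A_i$ to a leaf of $A_{i+1}$ for each $i<a$. The unique $st$-path has length at most $3(a-1)$, and it determines the input.

Relate two inputs if one arises from the other as follows. For some $j\ge i+2$, remove the edges $A_iA_{i+1}$ and $A_jA_{j+1}$, and insert edges $A_iA_j$ and $A_{i+1}A_{j+1}$ between arbitrary leaves. This relation is symmetric and $\binom{a-2}2b^4$-regular. From a given input, a present edge is removed by at most $ab^4$ moves, and an absent edge is inserted by at most $2b^2$ moves.

Let $\Gamma$ be the matrix of the relation, and let $\Gamma_e$ keep only the pairs that differ on the edge $e$. Then $\|\Gamma_e\|\le\sqrt{2ab^6}$. The spectral adversary bound~\cite{ss} states that $\Omega(\|\Gamma\|/\max_e\|\Gamma_e\|)$ queries are necessary. This is $\Omega(a^{3/2}b)=\Omega(n\sqrt\lambda)$.
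\end{proof}

\end{document}
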